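\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Generic totally dual integral systems]{Generic totally dual integral systems: hardness and a logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear system is generic if the inequalities that are tight at any of its solutions are linearly independent.
O'Shea and Seb\H{o} reduced the recognition of perfect graphs to testing the total dual integrality of generic systems, and asked whether the latter can be done in polynomial time.
We prove that it is coNP-complete.
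This holds already for the edge inequalities of an $n$-vertex graph of maximum degree seven, with integer right-hand sides of order $\log n$.
In particular, it is coNP-complete to decide whether a simple lattice polytope, given by its facets, is smooth.

For edge inequalities, the logarithm is the exact threshold: we give an algorithm that is polynomial when the right-hand sides are bounded, and subexponential when they are $o(\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Total dual integrality and generic systems}

A rational system $Ax\leq b$ is \emph{totally dual integral} (\emph{TDI}) if the dual of the linear program $\max\{c^\top x\colon Ax\leq b\}$ has an integer optimal solution whenever $c$ is integer and the optimum is finite.
This notion, due to Edmonds and Giles~\cite{EG}, underlies many min-max theorems; see~\cite[Chap.~22]{S86} and~\cite[Chap.~5]{S03}.

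Total dual integrality can be tested in polynomial time in fixed dimension~\cite{CLS}.
In variable dimension, Papadimitriou and Yannakakis~\cite{PY} proved that recognizing integer polyhedra is coNP-complete, and the same was later shown for TDI systems.

\begin{theorem}[Ding, Feng, and Zang~\cite{DFZ}]
Deciding whether a rational system is TDI is coNP-complete.
\end{theorem}

Pap~\cite{Pap} extended this result to systems that describe cones.
On the positive side, a set packing system $Ax\leq\mathbf{1}$, $x\geq\mathbf{0}$ is TDI exactly when the maximal rows of $A$ are the maximal cliques of a perfect graph, and perfect graphs can be recognized in polynomial time~\cite{CCLSV,CRST}.

A system is \emph{generic}, or \emph{non-degenerate}, if the rows that are tight at any of its solutions are linearly independent.
For such systems, total dual integrality only requires a determinant $\pm1$ at each vertex.
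Guenin and Tun\c{c}el~\cite{GT} recently gave a geometric characterization of this case.
O'Shea and Seb\H{o}~\cite{OS} showed that a lexicographic perturbation turns the perfection test into a test of total dual integrality for a generic system.
They asked whether generic TDI systems can be recognized in polynomial time~\cite[Problem~3.2]{OS}, which would give another algorithm for perfect graphs.
To our knowledge, this question has remained open.

Deciding whether a system is degenerate is itself NP-complete~\cite{CKM}.
This says nothing about systems that are known to be generic, such as those produced by a perturbation.
A negative answer therefore requires a reduction in which both the positive and the negative instances are generic.

\paragraph{\textbf{Contributions.}}
We answer the question of O'Shea and Seb\H{o} in the negative, unless $\mathrm{P}=\mathrm{NP}$.
Recognizing TDI systems among generic ones is coNP-complete, even for the \emph{edge systems}
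\begin{equation}\label{eq:edge}
x_u+x_v\leq b_{uv}\quad(uv\in E),\qquad x_v\geq0\quad(v\in V),
\end{equation}
of graphs $G=(V,E)$ of maximum degree seven, with integer \emph{capacities} $b_{uv}=O(\log|V|)$.
In particular, the hardness does not come from large numbers.

\subsection{Smooth polytopes with small capacities}

A full-dimensional lattice polytope in $\R^n$ is \emph{simple} if each vertex lies on exactly $n$ facets.
It is \emph{smooth} if, in addition, the primitive normals of these facets form a basis of $\Z^n$.
Equivalently, its normal fan is a unimodular triangulation of $\R^n$.
Simple lattice polytopes correspond to projective toric varieties with finite quotient singularities, and smooth ones to nonsingular projective toric varieties~\cite{CLS11}.

Generic systems usually arise from perturbations, whose right-hand sides have many digits.
With small right-hand sides, ties are hard to avoid, and genericity becomes a strong restriction.
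It is natural to ask how large they must be for the recognition problem to become hard.

\paragraph{\textbf{Contributions.}}
We determine this threshold for edge systems.
If the capacities are at most $K$, then smoothness can be decided by inspecting the paths and cycles with fewer than $2^{K+3}$ vertices.
Together with our reduction, this gives the following.

\begin{theorem}\label{thm:summary}
The problem of deciding whether a generic edge system with $n$ variables and positive integer capacities at most $K(n)$ is TDI is:
\begin{itemize}
\item solvable in polynomial time if $K$ is bounded,
\item solvable in time $2^{n^{o(1)}}$ if $K(n)=o(\log n)$,
\item coNP-complete if $K(n)=c\log n$, for a sufficiently large constant $c$.
\end{itemize}
\end{theorem}

\subsection{Outline.}
Section~\ref{sec:def} fixes the terminology.
Sections~\ref{sec:hard} and~\ref{sec:small} state the results and explain the ideas behind them: first the reduction and its consequences, then the algorithm.
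The complete proofs follow in Sections~\ref{sec:proofhard} and~\ref{sec:proofsmall}.

\section{Definitions and notation}\label{sec:def}

\subsection{Systems and their tight rows.}

Throughout, $Ax\leq b$ is a system with an integer matrix whose set of solutions $P\subseteq\R^n$ is a nonempty pointed polyhedron.
A row is \emph{tight} at $x\in P$ if its inequality holds with equality at $x$.
The rows that are tight at $x$ are also tight at each vertex of the smallest face containing $x$.
Hence the system is generic if and only if exactly $n$ rows are tight at each vertex.
In this case, the \emph{determinant} of a vertex is the absolute value of the determinant of these rows.
We call the system \emph{smooth} if it is generic and all its vertices have determinant one.

A system is TDI if and only if, for each face, every integer vector in the cone generated by the tight rows is a nonnegative integer combination of these rows~\cite[Theorem~22.5]{S86}.
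For $n$ linearly independent integer vectors, this holds exactly when they form a basis of $\Z^n$, and it then holds for each subset of them.
This gives the following well-known fact.

\begin{lemma}\label{lem:tdi}
A generic system is TDI if and only if it is smooth.
\end{lemma}

A vertex with more than $n$ tight rows, or with determinant at least two, certifies that a system is not smooth.
Thus deciding smoothness is in coNP.

A system is \emph{box-TDI} if it is TDI and remains so after adding any rational lower and upper bounds on the variables.

\subsection{Edge systems and obstructions.}

Let $G=(V,E)$ be a simple graph without isolated vertices, let $n=|V|$, and let $b\in\Z^E$ be positive.
We denote by $P(G,b)$ the set of solutions of~\eqref{eq:edge}.
It is a full-dimensional polytope.

For $x\in P(G,b)$, the \emph{tight graph} $G_x$ has vertex set $V$, and its edges are the edges $uv\in E$ with $x_u+x_v=b_{uv}$.
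A \emph{zero} of $x$ is a vertex $v\in V$ with $x_v=0$.
An \emph{obstruction} at $x$ is a cycle of $G_x$, or a path of $G_x$ whose ends are two distinct zeros.
Its \emph{size} is its number of vertices.

\section{Hardness of generic total dual integrality}\label{sec:hard}

\subsection{Reading smoothness on the tight graph}

Modulo two, the rows of an edge system represent a graphic matroid, whose circuits are the cycles and the paths closed by two nonnegativity rows.
This leads to the following criterion.

\begin{lemma}\label{lem:obs}
Consider the edge system of $(G,b)$.
\begin{enumerate}
\item It is smooth if and only if no point of $P(G,b)$ has an obstruction.
\item Suppose that each point $x$ has at most one obstruction, and that any such obstruction is an odd cycle whose component in $G_x$ contains no zero.
Then the system is generic, and a vertex has determinant two if it has an obstruction and one otherwise.
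If moreover $b$ is even, then all the vertices are integer.
\end{enumerate}
\end{lemma}

A reduction must therefore encode the solutions of a hard problem as tight odd cycles.
At every point of the polytope, it must also exclude tight even cycles and tight paths between two zeros.

\subsection{The reduction}\label{sec:construction}

We start from a formula $\Phi$ in conjunctive normal form with $m\geq1$ clauses, in which each clause has one to three literals and each literal occurs at most twice.
Deciding the satisfiability of such formulas is NP-complete~\cite[Proposition~9.3]{Papa}.

Let $H$ be the graph whose vertices are the \emph{occurrences} of literals in $\Phi$.
Two occurrences are adjacent if they belong to the same clause or if their literals are opposite.
Then $\Phi$ is satisfiable if and only if $H$ has a stable set containing one occurrence from each clause.
Since $H$ has maximum degree at most four, the greedy algorithm finds a proper edge coloring $\gamma\colon E(H)\to\{1,\dots,7\}$.

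Let $\nu(j)$ be the exponent of $2$ in the positive integer $j$, and set
\[
r=\lfloor\log_2(m+1)\rfloor,\qquad M=8r+4,\qquad D=3^8M.
\]
For $j=1,\dots,m+1$, let $\ell_j=4\nu(j)$ and $u_j=M-4\nu(j)$.
These numbers are multiples of four, and
\begin{equation}\label{eq:window}
0\leq\ell_j\leq 4r<4r+4\leq u_j\leq M.
\end{equation}

The graph $G_\Phi$ is obtained from $H$ by adding \emph{junctions} $v_1,\dots,v_{m+1}$ and \emph{leaves} $w_1,\dots,w_{m+1}$.
Its edges and their capacities $b_\Phi$ are listed below, where a link joins an occurrence $h$ of the $j$-th clause to $v_i$ for each $i\in\{j,j+1\}$.
The last column rewrites the edge inequalities in the variables
\[
y_j=x_{v_j}+\ell_j\qquad\text{and}\qquad d_h=D-x_h.
\]
\begin{center}
\begin{tabular}{llll}
\toprule
type & edge & capacity & inequality\\
\midrule
link & $hv_i$ & $D-\ell_i$ & $y_i\leq d_h$\\
conflict & $hh'\in E(H)$ & $2D-3^{\gamma(hh')}M$ & $d_h+d_{h'}\geq3^{\gamma(hh')}M$\\
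pendant & $v_jw_j$ & $u_j-\ell_j$ & $y_j+x_{w_j}\leq u_j$\\
closing & $v_1v_{m+1}$ & $8r+2-\ell_1-\ell_{m+1}$ & $y_1+y_{m+1}\leq8r+2$\\
\bottomrule
\end{tabular}
\end{center}
The nonnegativity constraints become $y_j\geq\ell_j$, $x_{w_j}\geq0$, and $d_h\leq D$.
A \emph{ring} is a cycle $v_1h_1v_2\cdots v_mh_mv_{m+1}v_1$, where $h_j$ is an occurrence of the $j$-th clause.
It has odd length $2m+1$.

\begin{theorem}\label{thm:hard}
The graph $G_\Phi$ has $n\leq5m+2$ vertices and maximum degree at most seven, and its capacities are positive even integers of order $O(\log n)$.
For every $\Phi$, the edge system of $(G_\Phi,b_\Phi)$ is generic and describes a simple lattice polytope.
It is TDI if and only if $\Phi$ is unsatisfiable.
\end{theorem}

\begin{proof}[Sketch]
The capacities of adjacent conflict edges are of different scales, which keeps these edges out of all obstructions.
Along a tight path of links, $y$ is constant.
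Between two junctions with the same bounds there is one with stricter bounds, so such a path cannot join two zeros.
A congruence modulo four excludes the paths through the closing edge.
Only rings remain, and a ring can be tight exactly when its occurrences form a stable set of $H$.
\end{proof}

Encoding a hard problem in the existence of a suitable odd cycle is in the spirit of~\cite{PY,DFZ}.
What is new here is that all the degeneracies are removed with numbers of logarithmic magnitude.
The sequence $\nu(1),\nu(2),\dots$ is the classical optimal vertex ranking of a path~\cite{IRV}.

\subsection{Consequences}

The same instances show the hardness of several related problems.

\begin{corollary}\label{cor:hard}
\leavevmode
\begin{enumerate}
\item Deciding whether a generic system is TDI is coNP-complete.
For generic edge systems, so is deciding box-total dual integrality.
\item Deciding whether a simple lattice polytope, given by its facet inequalities, is smooth is coNP-complete.
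\item For every $\varepsilon>0$, it is NP-hard to distinguish the smooth edge systems with $n$ variables from the generic ones having a vertex of determinant at least $2^{n^{1-\varepsilon}}$.
\end{enumerate}
\end{corollary}

In the first two statements, genericity and simplicity are promises: the algorithm is not asked to verify them.

\section{Edge systems with small capacities}\label{sec:small}

\subsection{Short obstructions}

In the reduction, every obstruction has size $2m+1$, while the capacities are $O(\log m)$.
Thus the smallest obstruction can be exponentially large in the largest capacity.
The next theorem shows that it cannot be larger, up to the constant in the exponent.

\begin{theorem}\label{thm:short}
If an edge system with capacities at most $K$ is not smooth, then one of its solutions has an obstruction of size less than $2^{K+3}$.
\end{theorem}

\begin{proof}[Sketch]
Take a long tight path, set the other variables to zero, and alternately increase and decrease the variables of the path until some inequality stops the motion.
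If there is no short obstruction, then the motion is stopped at essentially one place.
About half of the path can therefore move on, by at least one unit.
This can happen at most $K$ times.
\end{proof}

\subsection{The algorithm and the threshold}

Theorem~\ref{thm:short} does not assume genericity, and neither does the resulting algorithm.

\begin{corollary}\label{cor:algo}
Whether an edge system with $n$ variables and capacities at most $K$ is smooth can be decided in time $n^{2^{K+3}}$ times a polynomial in the input size.
\end{corollary}

Theorem~\ref{thm:summary} follows from Theorem~\ref{thm:hard} and Corollary~\ref{cor:algo}.
It also shows that the capacities in Theorem~\ref{thm:hard} have the smallest possible order of magnitude.
Indeed, a polynomial-time reduction producing capacities $o(\log n)$ would solve $3$-SAT in subexponential time, contrary to the exponential time hypothesis~\cite{IP}.

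The proof of Theorem~\ref{thm:short} relies on each inequality having at most two variables, and we leave the following question open:
\textit{For fixed $K$, can one decide in polynomial time whether $Ax\leq b$, $x\geq\mathbf{0}$ is smooth, when $A$ is an arbitrary $0,\!1$ matrix and $b$ is an integer vector with entries at most $K$?}

\section{Proofs of the results of Section~\ref{sec:hard}: hardness}\label{sec:proofhard}

\subsection{Proof of Lemma~\ref{lem:obs}}

Let $x\in P(G,b)$.
The tight rows at $x$ are the vectors $e_u+e_v$ for the edges $uv$ of $G_x$, and the vectors $-e_v$ for the zeros $v$.
They form a block diagonal matrix, with one block for each component of $G_x$.
We describe three kinds of blocks.

\begin{itemize}
\item \emph{A tree with no zero.}
The block has fewer rows than columns, so it does not occur if $x$ is a vertex of $P(G,b)$.
\item \emph{A tree with exactly one zero.}
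Order the vertices by their distance from the zero.
Associate the nonnegativity row with the zero, and each edge with its end farther from the zero.
The block is then square and triangular, with determinant $\pm1$.
\item \emph{A component with no zero and exactly one cycle, of odd length.}
The block is square.
Expanding repeatedly along the column of a vertex of degree one leaves the incidence matrix of the odd cycle, so the determinant is $\pm2$.
\end{itemize}

If no point has an obstruction, then only blocks of the second kind occur at the vertices, and the system is smooth.
Conversely, suppose that some point has an obstruction.
The rows of its edges, together with the nonnegativity rows of its two ends if it is a path, sum to zero modulo two.
They are all tight at some vertex.
Since a basis of $\Z^n$ is linearly independent modulo two, the system is not smooth.
This proves the first statement.

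Under the hypothesis of the second statement, the blocks at a vertex are of the second kind, except for one of the third kind if the vertex has an obstruction.
This gives genericity and the determinants.
By Cramer's rule, each coordinate of the vertex is half of an integer combination of the capacities.
Hence it is an integer if $b$ is even.
\qed

\subsection{The obstructions of $G_\Phi$}

In this subsection, $x$ is an arbitrary point of $P(G_\Phi,b_\Phi)$, and $G_x$ is its tight graph.
The nonnegativity, pendant, and link inequalities give
\begin{equation}\label{eq:bounds}
\ell_j\leq y_j\leq u_j\qquad\text{and}\qquad 0\leq d_h\leq D
\end{equation}
for all junctions $v_j$ and all occurrences $h$.
We say that an occurrence is \emph{active} if one of its links is tight.

\begin{claim}\label{cl:basic}
The following hold.
\begin{enumerate}
\item An active occurrence $h$ satisfies $d_h\leq M$.
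Two active occurrences are not adjacent in $H$.
\item An occurrence that is a zero is isolated in $G_x$.
\item If $v_j$ is a zero, then $y_j=\ell_j$.
If $w_j$ is a zero and is not isolated in $G_x$, then $y_j=u_j$.
\end{enumerate}
\end{claim}

\begin{proof}
If the link $hv_i$ is tight, then $d_h=y_i\leq M$ by~\eqref{eq:window} and~\eqref{eq:bounds}.
Two active occurrences thus satisfy $d_h+d_{h'}\leq2M$, whereas each conflict inequality requires at least $3M$.

If the occurrence $h$ is a zero, then $d_h=D$.
Its links are not tight because $D>M$.
Its conflict edges are not tight because $d_h+d_{h'}\geq D>3^7M$.

The last statement follows from the definition of $y_j$ and from the pendant inequality.
\end{proof}

\begin{claim}\label{cl:conflict}
No obstruction contains a conflict edge.
\end{claim}

\begin{proof}
Suppose that an obstruction $W$ contains one.
Choose a conflict edge $hh'$ of $W$ with the largest color $c$, and assume that $d_h\geq d_{h'}$.
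Since this edge is tight,
\begin{equation}\label{eq:large}
d_h\geq\tfrac12\,3^cM>3^{c-1}M\geq M.
\end{equation}
By Claim~\ref{cl:basic}, the occurrence $h$ is neither a zero nor active.
As it is not a zero, it lies on a second edge of $W$.
As it is not active, this edge is a conflict edge $hh''$.
The coloring is proper, so $\gamma(hh'')\leq c-1$ by the choice of $c$.
Since $hh''$ is tight and $d_{h''}\geq0$, we get $d_h\leq3^{c-1}M$, contradicting~\eqref{eq:large}.
\end{proof}

\begin{claim}\label{cl:ring}
Every obstruction is a ring.
\end{claim}

\begin{proof}
Let $W$ be an obstruction, and let $h$ be an occurrence in $W$, say of the $j$-th clause.
By Claim~\ref{cl:basic}, it is not a zero, so it lies on two edges of $W$.
By Claim~\ref{cl:conflict}, these are its two links.
Hence $h$ is active and
\begin{equation}\label{eq:const}
y_j=d_h=y_{j+1}.
\end{equation}
By Claim~\ref{cl:basic} again, $W$ contains at most one occurrence of each clause.
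Therefore $W$ is contained in the union of a ring and the pendant edges.
If $W$ is a cycle, then it is this ring.

Suppose that $W$ is a path between two zeros.
Each of its ends is a junction or a leaf.
Deleting the ends that are leaves yields a path $W'$ of the ring, between junctions $v_i$ and $v_j$ with $i\leq j$.
Claim~\ref{cl:basic} gives
\[
y_i\in\{\ell_i,u_i\}\qquad\text{and}\qquad y_j\in\{\ell_j,u_j\}.
\]
If $i=j$, then $W$ is the edge $v_iw_i$, which cannot be tight when both its ends are zeros.
Thus $i<j$, and there are two cases.

\smallskip
\noindent\textbf{Case 1.} \emph{$W'$ contains the closing edge.}
By~\eqref{eq:const}, we have $y_i=y_1$ and $y_j=y_{m+1}$, so $y_i+y_j=8r+2$.
This is impossible, since $y_i$ and $y_j$ are multiples of four.

\smallskip
\noindent\textbf{Case 2.} \emph{$W'$ avoids the closing edge.}
By~\eqref{eq:const}, we have $y_i=y_{i+1}=\dots=y_j$.
By~\eqref{eq:window}, this common value equals both $\ell_i$ and $\ell_j$, or both $u_i$ and $u_j$.
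In either case $\nu(i)=\nu(j)$, so $i$ and $j$ are distinct odd multiples of $2^{\nu(i)}$.
The index $k=i+2^{\nu(i)}$ then satisfies $i<k<j$ and $\nu(k)>\nu(i)$.
Consequently $y_k=\ell_i<\ell_k$ or $y_k=u_i>u_k$, contradicting~\eqref{eq:bounds}.
\end{proof}

\begin{claim}\label{cl:unique}
The graph $G_x$ contains at most one ring.
If it contains one, then the component of this ring contains no zero.
\end{claim}

\begin{proof}
Two distinct rings of $G_x$ would contain two active occurrences of the same clause, contrary to Claim~\ref{cl:basic}.

If a ring is tight, then its links give $y_1=\dots=y_{m+1}$, and its closing edge shows that this value is $4r+1$.
By~\eqref{eq:window}, we have $\ell_j<y_j<u_j$ for all $j$.
Claim~\ref{cl:basic} then implies that every zero is isolated in $G_x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

The graph $G_\Phi$ has at most $3m$ occurrences and $2(m+1)$ other vertices, so $m+1\leq n\leq5m+2$.
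An occurrence has degree at most six, a junction has degree at most seven, and a leaf has degree one.
The capacities are even, and they are positive by~\eqref{eq:window} and the definition of $D$.
They are at most $2D=O(\log n)$.
The pair $(G_\Phi,b_\Phi)$ is computable in polynomial time.

By Claims~\ref{cl:ring} and~\ref{cl:unique}, the second statement of Lemma~\ref{lem:obs} applies.
Hence the system is generic, and $P(G_\Phi,b_\Phi)$ is a simple lattice polytope.
By Lemmas~\ref{lem:tdi} and~\ref{lem:obs}, the system fails to be TDI if and only if some ring is tight at some solution.

If a ring is tight, then its occurrences are active.
By Claim~\ref{cl:basic}, they form a stable set of $H$ with one occurrence from each clause, so $\Phi$ is satisfiable.

Conversely, let $S$ be such a stable set.
Define a point by
\[
y_j=4r+1,\qquad x_{w_j}=0,\qquad
d_h=\begin{cases}4r+1&\text{if }h\in S,\\ D&\text{otherwise.}\end{cases}
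\]
The nonnegativity and pendant inequalities hold by~\eqref{eq:window}, and the link and closing inequalities clearly hold.
Each conflict edge has an end $h\notin S$, and $d_h=D>3^7M$, so the conflict inequalities hold as well.
At this point, the ring through $S$ is tight.
\qed

\subsection{Proof of Corollary~\ref{cor:hard}}

Recognizing TDI systems among generic ones is in coNP by Lemma~\ref{lem:tdi}, and it is coNP-hard by Theorem~\ref{thm:hard}.
For box-total dual integrality, we use~\cite[Theorem~5.35]{S03}: a system is box-TDI if, for every objective with a finite optimum, some optimal dual solution is supported on rows that form a totally unimodular matrix.
At a vertex of a smooth edge system, the tight rows are the edges of a forest together with negated unit vectors, so they form a totally unimodular matrix.
Hence a generic edge system is TDI if and only if it is box-TDI.
This proves the first statement.

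The rows of an edge system are primitive.
If the system is generic, then the rows that are tight at a vertex are exactly the normals of the facets containing it.
Thus $P(G_\Phi,b_\Phi)$ is smooth if and only if its system is.
The redundant inequalities can be removed by linear programming, and the second statement follows.

For the third one, let $n_0$ be the number of vertices of $G_\Phi$, and fix an integer $c$ with $1/(c+1)\leq\varepsilon$.
Take $k=n_0^c$ disjoint copies of $(G_\Phi,b_\Phi)$.
The resulting system is generic, has $n=n_0^{c+1}$ variables, and describes the product of $k$ copies of $P(G_\Phi,b_\Phi)$.
If $\Phi$ is unsatisfiable, it is smooth.
Otherwise, each factor has a vertex of determinant two, so the product has a vertex of determinant $2^k\geq2^{n^{1-\varepsilon}}$.
\qed

\section{Proofs of the results of Section~\ref{sec:small}: small capacities}\label{sec:proofsmall}

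\subsection{Proof of Theorem~\ref{thm:short}}

Let $P=P(G,b)$ and $N=2^{K+3}-3$.
Suppose that no point of $P$ has an obstruction of size at most $N+2$.
We prove that no tight graph contains a path with $N$ vertices.
Since any larger obstruction contains such a path, there is then no obstruction at all, and the system is smooth by Lemma~\ref{lem:obs}.

Assume, for a contradiction, that $G_x$ contains a path $I_0$ with $N$ vertices, for some $x\in P$.
Assign signs $\sigma_v\in\{-1,1\}$ to the vertices of $I_0$ so that they alternate along the path.
For a nonempty subpath $I$ of $I_0$ and $t\in\R$, define $x^{I,t}\in\R^V$ by
\[
x^{I,t}_v=\begin{cases}x_v+t\sigma_v&\text{if }v\in I,\\0&\text{otherwise.}\end{cases}
\]
The edges of $I$ are tight at $x^{I,t}$ for every $t$.
A \emph{chord} of $I$ is an edge of $G$ that has both ends in $I$ and is not an edge of $I$.
Let $\beta_v$ be the smallest capacity of an edge at $v$.
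Then $x^{I,t}\in P$ if and only if
\begin{equation}\label{eq:slide}
0\leq x^{I,t}_v\leq\beta_v\ \text{ for all }v\in I,\qquad
x^{I,t}_u+x^{I,t}_v\leq b_{uv}\ \text{ for all chords }uv\text{ of }I.
\end{equation}
These inequalities hold for $t=0$.
Let $t(I)$ be the largest value of $t$ for which they hold.
For any $v\in I$, both $x_v$ and $x_v+t(I)\sigma_v$ lie in $[0,K]$, so
\begin{equation}\label{eq:range}
0\leq t(I)\leq K.
\end{equation}
We call a vertex $v\in I$ \emph{extreme} for $I$ if $x^{I,t(I)}_v\in\{0,\beta_v\}$.

\begin{claim}\label{cl:stop}
No chord of $I$ is tight at $x^{I,t(I)}$, and this point is integer.
The extreme vertices for $I$ lie in a subpath of $I$ with at most three vertices.
\end{claim}

\begin{proof}
Write $p=x^{I,t(I)}$.
A tight chord would close a cycle of $G_p$ of size at most $N$, so there is none.
By the maximality of $t(I)$, one of the other inequalities of~\eqref{eq:slide} is tight, that is, some vertex is extreme.
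The coordinate of $p$ at this vertex is an integer.
Since the edges of $I$ are tight and have integer capacities, $p$ is integer.

We associate a zero $z(v)$ of $p$ with each extreme vertex $v$.
If $p_v=0$, let $z(v)=v$.
Otherwise $p_v=\beta_v$, and we let $z(v)$ be a neighbor $w$ of $v$ in $G$ with $b_{vw}=\beta_v$.
The inequality of the edge $vw$ forces $p_w=0$, and this edge is tight.

Let $u$ and $v$ be extreme.
Add to $I$ the edge $uz(u)$ if $z(u)\neq u$, and the edge $vz(v)$ if $z(v)\neq v$.
This yields a connected subgraph of $G_p$ with at most $N+2$ vertices.
It contains no obstruction, so it is a tree with at most one zero.
Hence $z(u)=z(v)$, and all the extreme vertices have the same associated zero $z$.

If $z\notin I$, then two distinct extreme vertices would close a cycle through $z$, so there is only one.
If $z\in I$, then each extreme vertex other than $z$ is joined to $z$ by a tight edge.
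This edge is not a chord, so the vertex is a neighbor of $z$ on $I$.
\end{proof}

\begin{claim}\label{cl:half}
If $I$ has $s\geq5$ vertices, then it has a subpath $I'$ with at least $(s-3)/2$ vertices such that $t(I')\geq t(I)+1$.
\end{claim}

\begin{proof}
Delete from $I$ the subpath given by Claim~\ref{cl:stop}, and let $I'$ be a longest remaining subpath.
It has at least $(s-3)/2$ vertices, none of which is extreme for $I$, and each of its chords is a chord of $I$.
Hence all the inequalities~\eqref{eq:slide} for $I'$ are strict at $t=t(I)$, and $t(I')>t(I)$.

Let $v\in I'$.
By Claim~\ref{cl:stop} applied to $I$ and to $I'$, both $x_v+t(I)\sigma_v$ and $x_v+t(I')\sigma_v$ are integers.
Therefore $t(I')-t(I)$ is a positive integer.
\end{proof}

Starting from $I_0$ and applying Claim~\ref{cl:half} repeatedly, we obtain subpaths $I_j$ with at least $2^{K+3-j}-3$ vertices and $t(I_j)\geq j$.
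For $j\leq K$, the path $I_j$ has at least five vertices, so the process continues up to a nonempty path $I_{K+1}$.
Then $t(I_{K+1})\geq K+1$, which contradicts~\eqref{eq:range}.
\qed

\subsection{Proofs of Corollary~\ref{cor:algo} and Theorem~\ref{thm:summary}}

Enumerate the paths and cycles of $G$ with fewer than $2^{K+3}$ vertices.
There are $O(n^{2^{K+3}})$ of them.
For each one, add to~\eqref{eq:edge} the equations stating that its edges are tight and, in the case of a path with at least one edge, that its ends are zeros.
Test the feasibility of the resulting system by linear programming.
By Lemma~\ref{lem:obs} and Theorem~\ref{thm:short}, the edge system is smooth if and only if all these systems are infeasible.
This proves Corollary~\ref{cor:algo}.

For generic systems, smoothness is equivalent to total dual integrality by Lemma~\ref{lem:tdi}.
The running time is polynomial when $K$ is bounded.
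When $K=o(\log n)$, we have $2^{K+3}=n^{o(1)}$, and the running time is $2^{n^{o(1)}}$.
The last statement of Theorem~\ref{thm:summary} follows from Lemma~\ref{lem:tdi} and Theorem~\ref{thm:hard}.
\qed

\begin{thebibliography}{99}

\bibitem{CKM} R.~Chandrasekaran, S.~N. Kabadi, and K.~G. Murty. Some NP-complete problems in linear programming. \emph{Oper. Res. Lett.} 1 (1982), 101--104.

\bibitem{CCLSV} M.~Chudnovsky, G.~Cornu\'ejols, X.~Liu, P.~Seymour, and K.~Vu\v{s}kovi\'c. Recognizing Berge graphs. \emph{Combinatorica} 25 (2005), 143--186.

\bibitem{CRST} M.~Chudnovsky, N.~Robertson, P.~Seymour, and R.~Thomas. The strong perfect graph theorem. \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{CLS} W.~Cook, L.~Lov\'asz, and A.~Schrijver. A polynomial-time test for total dual integrality in fixed dimension. \emph{Math. Programming Stud.} 22 (1984), 64--69.

\bibitem{CLS11} D.~A. Cox, J.~B. Little, and H.~K. Schenck. \emph{Toric Varieties}. American Mathematical Society, 2011.

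\bibitem{DFZ} G.~Ding, L.~Feng, and W.~Zang. The complexity of recognizing linear systems with certain integrality properties. \emph{Math. Program.} 114 (2008), 321--334.

\bibitem{EG} J.~Edmonds and R.~Giles. A min-max relation for submodular functions on graphs. \emph{Ann. Discrete Math.} 1 (1977), 185--204.

\bibitem{GT} B.~Guenin and L.~Tun\c{c}el. Generalizations of total dual integrality. arXiv:2503.07925, 2025.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{IRV} A.~V. Iyer, H.~D. Ratliff, and G.~Vijayan. Optimal node ranking of trees. \emph{Inform. Process. Lett.} 28 (1988), 225--229.

\bibitem{OS} E.~O'Shea and A.~Seb\H{o}. Alternatives for testing total dual integrality. \emph{Math. Program.} 132 (2012), 57--78. Numbering as in arXiv:0803.2065.

\bibitem{Pap} J.~Pap. Recognizing conic TDI systems is hard. \emph{Math. Program.} 128 (2011), 43--48.

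\bibitem{Papa} C.~H. Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. On recognizing integer polyhedra. \emph{Combinatorica} 10 (1990), 107--109.

\bibitem{S86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{S03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\end{thebibliography}

\end{document}
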